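# Finding 3-colorings of triangle-free graphs on surfaces in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Kawarabayashi and Thomas showed that triangle-free planar graphs can be 3-colored in linear time. For triangle-free graphs on a fixed surface, Dvořák, Král' and Thomas showed how to decide 3-colorability in linear time and how to find a coloring in quadratic time. They left open whether a coloring can be found in linear time. We show that it can. For an $n$-vertex triangle-free graph embedded with Euler genus $g$ and having $k$ precolored vertices, our algorithm takes time $O(n)+f(g+k)$, where the constant in $O(n)$ is absolute. For fixed $g$ and $k$ it also runs in parallel in $O(\log^2 n)$ time with linear work.

## 1. Introduction

Grötzsch [12] proved that every triangle-free planar graph is 3-colorable. Dvořák, Kawarabayashi and Thomas [6] gave a linear-time algorithm that finds such a coloring.

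The strongest previous extension of this algorithmic result is due to Dvořák, Král' and Thomas [9, Theorems 1.3 and 1.4]. For a triangle-free graph on a fixed surface with a bounded number of precolored vertices, they *decide* in linear time whether the precoloring extends, and they *find* an extension in quadratic time. They pose a linear-time algorithm for finding it as an open problem.

Linear-time algorithms that find a coloring on a fixed surface were known for quadrangulations [8] and for graphs of girth at least five (Postle [17]). Bang, Dvořák, Heath and Lidický [3] gave a more practical, superlinear algorithm for near-quadrangulations of orientable surfaces.

We solve the open problem in a stronger form. Embeddings are given as rotation systems with edge signatures, and sequential algorithms run on a word RAM.

**Theorem 1.** *There are a computable function $f$ and a deterministic algorithm with the following specification. The input is a triangle-free graph $G$ on $n$ vertices, an embedding of $G$ of Euler genus at most $g$, and a precoloring $\psi$ of a set $X$ of at most $k$ vertices. The algorithm outputs a 3-coloring of $G$ extending $\psi$, or correctly reports that none exists. It runs in time $O(n)+f(g+k)$, where the constant in $O(n)$ does not depend on $g$ or $k$.*

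The additive dependence on $g$ and $k$ also improves the decision algorithm of [9], whose bound has a multiplicative constant depending on both. Our $f$ is very large, and we make no claim of practicality.

**Corollary 2.** *Fix a surface and integers $k,q$. Given a graph that is embeddable in the surface, has at most $q$ triangles and has at most $k$ precolored vertices, one can in linear time extend the precoloring to a 3-coloring or report that this is impossible.*

**Theorem 3.** *For fixed $g$ and $k$, the problem in Theorem 1 can be solved on a deterministic CREW PRAM in $O(\log^2 n)$ time with $O(n)$ operations.*

I know of no earlier polylogarithmic-time algorithm with polynomially many processors, even for planar graphs with no precolored vertices.

**Method.** We use three local replacement rules. Two of them preserve the set of boundary colorings that extend into the replaced region. The remaining rule replaces a suitable quadrangulated disc by a "cone" of height $O(g+k)$. This may destroy many boundary colorings. The main new point (Section 3) is that it never destroys the colorability of the whole graph.

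We then show that a region to which no rule applies has size linear in its perimeter (Section 5). So we can halve the graph by partitioning it into small regions of small total perimeter and reducing each region by table lookup (Section 6).

Several tools are borrowed. Heights and winding numbers are standard in this area [3, 8]. Rule 3 is a finite-state replacement in the tradition of [2]. Section 5 is in the spirit of the hyperbolic families of Postle and Thomas [18], and uses a tree–cotree decomposition [10]. The partition uses the heavy-star contraction of Czygrinow, Hańćkowiak and Wawrzyniak [5]. Tabulating small subproblems goes back to [1], and dividing a graph into small regions goes back to [11].

## 2. Preliminaries

Graphs are finite and simple, except that dual graphs may have loops and parallel edges. A *coloring* is a proper coloring with colors in $\mathbb Z_3$.

Surfaces are compact and connected and may have boundary; those without boundary are *closed*. The Euler genus of a surface with boundary is that of the closed surface obtained by capping the boundary with discs. Cutting a surface and passing to a component does not increase the Euler genus.

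The *length* of a face is the total length of its boundary walks. A face is *regular* if it is an open disc whose boundary walk is a 4-cycle, and *irregular* otherwise.

### 2.1 Cited results

**Fact A** ([12]; [6, Algorithm 4.6]). Every triangle-free plane graph is colorable. Every coloring of a facial 4-cycle of such a graph extends to the whole graph.

**Fact B** (Olson [16]). Every sequence of $2d+1$ vectors in $\mathbb Z_3^d$ has a nonempty subsequence with sum zero.

For the next two statements, let $G$ be a triangle-free graph embedded in a surface $S$ of Euler genus $\gamma$. Assume that the boundary of $S$ is a union $B$ of $c\ge1$ cycles of $G$, of total length $\ell$. Assume also that every 4-cycle of $G$ bounds a closed disc in $S$.

The graph $G$ is *$B$-critical* if $G\ne B$ and, for every proper subgraph $G'\supseteq B$, some coloring of $B$ extends to $G'$ but not to $G$.

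**Fact C** (Dvořák, Král' and Thomas [7, Theorem 4.1]). If $G$ is $B$-critical, then
$$\sum_{F\text{ a face}} w(F)\le \eta\,(120\gamma+48c)+\ell$$
for an absolute constant $\eta$. Their weight $w(F)$ is zero if $F$ is an open disc of length at most 4. For every other face it is at least $4/20565$ times the length.

A *core* of $G$ is a minimal subgraph $H\supseteq B$ such that every coloring of $B$ that extends to $H$ also extends to $G$.

**Lemma 4.** *There is an absolute integer constant $\kappa\ge1$ such that the irregular faces of a core have total length at most $\kappa(\gamma+\ell)$.*

*Proof.* A core either equals $B$, in which case the claim is immediate, or is $B$-critical. A $B$-critical graph has minimum degree at least two. Since it is also triangle-free, its disc faces of length at most 4 are regular. Apply Fact C and $c\le\ell$. ∎

### 2.2 Heights and cones

Let $\varphi$ be a coloring. For an edge directed from $u$ to $v$, let $\delta\varphi(uv)\in\{1,-1\}$ be congruent to $\varphi(v)-\varphi(u)$ modulo 3. The sum of $\delta\varphi$ along a closed walk is divisible by 3. For a closed walk of length 4 the sum is also even, so it is zero.

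We call $\varphi$ *balanced* on a cycle if the sum of $\delta\varphi$ along the cycle is zero. Its *spread* on that cycle is then the largest partial sum minus the smallest.

A *quadrangulated disc* is a graph $D$ embedded in a closed disc, with the boundary of the disc a cycle $C$ of $D$, such that all faces are open discs of length 4. Such a graph is connected and bipartite. It is *$s$-taut* if
$$d_D(u,v)\ge\min\{d_C(u,v),s\}\qquad\text{for all }u,v\in V(C).$$

**Lemma 5.** *Let $D$ be a quadrangulated disc with boundary $C$.*

*(a) Every coloring of $D$ is balanced on $C$, with spread at most $\max_{u,v\in V(C)}d_D(u,v)$.*

*(b) If $D$ is $s$-taut, then every balanced coloring of $C$ with spread at most $s$ extends to $D$.*

*Proof.* (a) The face boundaries generate the integer cycle space. Hence $\delta\varphi(uv)=h(v)-h(u)$ for some $h:V(D)\to\mathbb Z$, and both claims follow.

(b) Lift the coloring to $h:V(C)\to\mathbb Z$ changing by exactly 1 along each edge of $C$. Then $|h(u)-h(v)|\le\min\{d_C(u,v),s\}\le d_D(u,v)$. The usual Lipschitz extension
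$$\tilde h(v)=\min_{u\in V(C)}\bigl(h(u)+d_D(u,v)\bigr)$$
therefore agrees with $h$ on $C$ and changes by at most 1 along each edge. As $D$ is bipartite, the parity of $h(u)+d_D(u,v)$ does not depend on $u$ and differs for adjacent vertices $v$. So $\tilde h$ changes by exactly 1 along each edge, and $\tilde h \bmod 3$ is the required coloring. ∎

For even $\ell\ge4$, the *cone* $K(\ell,t)$ has an *apex* $z$ and vertices $(i,j)$ for $i\in\mathbb Z_\ell$ and $0\le j\le t$. Its edges are

- $(i,j)(i+1,j)$ for all $i,j$;
- $(i,j)(i,j+1)$ for all $i$ and all $j<t$;
- $z(i,t)$ for even $i$.

The cycle on the vertices with second coordinate $j$ is *layer $j$*. The cone is a quadrangulated disc bounded by layer 0, and it has $t\ell+\ell/2$ faces.

A path between boundary vertices either passes through $z$, or projects to a walk in layer 0 that is no longer than the path. Hence

> **(K)** $K(\ell,t)$ is $(2t+2)$-taut, and any two of its boundary vertices are at distance at most $2t+4$.

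## 3. The apex of a tall cone is irrelevant

We first show that, in a graph with few irregular faces, a balanced coloring can be made nearly flat along one face, however long that face is.

**Lemma 6.** *Let $H$ be a graph embedded in a closed surface $\Sigma$ of Euler genus at most $\gamma$, and let $X\subseteq V(H)$. Let $F_0$ be a face that is an open disc whose boundary walk is a cycle $W$. Suppose the irregular faces other than $F_0$ have total length at most $b$. If a coloring $\varphi$ of $H$ is balanced on $W$, then some coloring of $H$ agrees with $\varphi$ on $X$, is balanced on $W$, and has spread at most $40(\gamma+b+|X|)+2$ on $W$.*

*Proof.* In this proof, "regular" and "irregular" refer only to faces other than $F_0$. Put $\alpha=\delta\varphi$. Let $e_1,\dots,e_\ell$ be the edges of $W$, directed along $W$. Since $\varphi$ is balanced, $\ell$ is even.

*Strands.* Around a regular face, $\alpha$ takes each of the values $1,-1$ twice. So the four edges can be split into two pairs of consecutive edges with opposite values. Join the midpoints of the edges in each pair by an arc in the face, keeping the two arcs disjoint.

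Consider the union of all these arcs and all edge midpoints. Each midpoint meets at most two arcs, and a midpoint on $W$ meets at most one. Call a component a *strand* if it is a path joining the midpoints of two distinct edges of $W$.

Every other component meeting $W$ is a path, possibly trivial, ending on an edge of an irregular face. Thus all but at most $b$ edges of $W$ carry an end of a strand. No strand meets an edge of an irregular face, and distinct strands meet disjoint sets of edges.

To *flip* a strand is to negate $\alpha$ on every edge it meets. This preserves the sum along every boundary walk of every face other than $F_0$. It changes the sum along $W$ by $0$, $4$ or $-4$, and it changes each partial sum along $W$ by at most 4.

*A set of flips that flattens $W$.* Whenever both $e_{2i-1}$ and $e_{2i}$ carry ends of strands, join their midpoints by a *link* in $F_0$, keeping the links disjoint. Strands and links together form disjoint simple arcs and simple closed curves. At most $\gamma$ of the closed curves are one-sided. Delete one link from each one-sided curve. At most $b+\gamma$ of the pairs $e_{2i-1},e_{2i}$ now have no link.

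Each remaining arc or closed curve is two-sided. Choose one of its sides, and give each edge it meets the value $+1$ in the direction pointing to that side. Call these values $\beta$.

If two edges are joined by a link or by an arc in a regular face, then their $\beta$-values around that face are opposite. Indeed, the face is a disc, and its boundary enters the chosen side at one of the two edges and leaves it at the other. The function $\alpha$ has the same property for arcs in regular faces. Hence on each strand either $\beta=\alpha$ or $\beta=-\alpha$.

Let $\mathcal A$ be the set of strands on which $\beta=-\alpha$. Let $\alpha_1$ result from flipping all of $\mathcal A$. Then $\alpha_1(e_{2i-1})+\alpha_1(e_{2i})=0$ for every linked pair. So along $W$, the total sum of $\alpha_1$ has absolute value at most $2(b+\gamma)$, and every partial sum has absolute value at most $2(b+\gamma)+1$.

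*Omitting a few flips to obtain a coloring.* The sum of $\alpha$ along $W$ is zero. Therefore the numbers of strands in $\mathcal A$ with effects $4$ and $-4$ on this sum differ by at most $(b+\gamma)/2$. Leaving out at most that many strands, partition $\mathcal A$ into *blocks*. Each block is either one strand with effect 0, or two strands with effects $4$ and $-4$.

The kernel of $H_1(H;\mathbb Z_3)\to H_1(\Sigma;\mathbb Z_3)$ lies in the span of the boundary walks of faces, and the target has dimension at most $\gamma$. So we can choose at most $\gamma$ cycles which, together with the boundary walks, span the cycle space of $H$ over $\mathbb Z_3$.

In each component of $H$ meeting $X$, choose a root in $X$ and a path from the root to each other vertex of $X$ in that component. Call the chosen cycles and paths *test walks*. There are at most $d=\gamma+|X|$ of them.

Assign to each block the vector in $\mathbb Z_3^d$ recording how flipping it changes the sums along the test walks. These changes are additive. Take a maximal set of blocks whose vectors sum to zero. By Fact B it omits at most $2d$ blocks. Let $\alpha'$ result from $\alpha$ by flipping the blocks in this set.

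Modulo 3, $\alpha'$ and $\alpha$ have equal sums on all boundary walks and all test walks. So $\alpha'$ sums to zero modulo 3 on every closed walk. Since its values are $\pm1$, we have $\alpha'=\delta\varphi'$ for a coloring $\varphi'$. Choose $\varphi'$ to agree with $\varphi$ at the roots. It then agrees with $\varphi$ on $X$. It is balanced on $W$, because each block has total effect zero on $W$.

Finally, $\alpha'$ differs from $\alpha_1$ on at most $4d+(b+\gamma)/2$ strands. Its partial sums along $W$ therefore have absolute value at most
$$16d+4(b+\gamma)+1\le20(\gamma+b+|X|)+1.$$
The spread is at most twice this number. ∎

We now remove the restriction on irregular faces.

**Proposition 7.** *For $p\ge1$, put $L=17\kappa p$ and $t(p)=21L+660p+1$. Let $G$ be a triangle-free graph embedded in a closed surface of Euler genus $\gamma$. Let $\Delta$ be a closed disc in which $G$ is a cone $K(\ell,t)$ with apex $z$, whose layer 0 is the boundary of $\Delta$. Let $X$ be a nonempty set of vertices outside $\Delta$. Assume that $\ell\ge6$, $t\ge t(p)$ and $\gamma+|X|\le p$.*

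*If $\varphi$ is a coloring of $G-z$ that is balanced on every layer, then some coloring of $G$ agrees with $\varphi$ on $X$.*

*Proof.* At each $x\in X$, attach a 4-cycle with three new vertices, bounding a new disc face outside $\Delta$. Extend $\varphi$ to these cycles. It now suffices to prove the following variant.

> **(†)** Suppose that instead of $X$ we are given $m\ge1$ *marked* faces outside $\Delta$, where $\gamma+m\le p$. Each is an open disc whose boundary walk is a cycle of length at most 8. Then some coloring of $G$ agrees with $\varphi$ on the union $J$ of these cycles.

We prove (†) by lexicographic induction on $(\gamma,|V(G)|+|E(G)|)$. First observe:

> **(∗)** Every 4-cycle of $G$ meeting the interior of $\Delta$ bounds a face of the cone.

Indeed, such a cycle contains an interior vertex of the cone. Each interior vertex has at most one neighbor in layer 0, so the cycle contains two consecutive interior vertices. The three edges at these two vertices belong to the cone. If the fourth edge has both ends in layer 0, then its ends are consecutive in that layer, so it too belongs to the cone because $G$ is simple. As $\ell\ge6$, every 4-cycle of the cone is facial. This proves (∗).

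*Step 1: nonfacial 4-cycles.* Suppose a 4-cycle $Z$ is not the boundary of a regular face. By (∗), it avoids the interior of $\Delta$. Cut the surface along $Z$, keep the component containing the interior of $\Delta$, and cap its boundary circles with discs.

The new graph is simple and triangle-free, contains the cone, and inherits $\varphi$ and the marked faces on the kept side. There are three cases.

1. *$Z$ is nonseparating.* Mark the caps. There are either two caps of length 4 or one of length 8. The Euler genus drops by the number of caps, so $\gamma+m$ is unchanged. A coloring agreeing with $\varphi$ on the marked cycles glues back to a coloring of $G$.

2. *$Z$ separates, and the discarded side has positive genus or contains a marked face.* Mark the cap. Then $\gamma+m$ does not increase. A coloring agreeing with $\varphi$ on the marked cycles combines with $\varphi$ on the discarded side.

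3. *The discarded side is a disc with no marked face.* Leave the cap unmarked. Every coloring of the new graph extends into the discarded disc by Fact A.

In each case, either the genus drops, or it is unchanged and at least one vertex or edge is removed. So induction applies. We may therefore assume that every 4-cycle of $G$ bounds a regular face.

*Step 2: passing to a surface with boundary.* This step follows the deduction of Theorem 1.3 in [7]. Cut along $J$, and let $S$ be the component containing the interior of $\Delta$. It has nonempty boundary and Euler genus at most $p$.

Every edge of $J$ has a marked face on at least one side. So the edges of the cut graph in $S$ map injectively to edges of $G$. Hence the cut graph is simple and triangle-free, and its boundary has length at most $8m$.

Subdivide each boundary edge once, and extend $\varphi$ to the new vertices. Call the resulting graph $G_1$ and its boundary $B$. The length of $B$ is at most $16p$.

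A 4-cycle of $G_1$ uses no boundary edge, since every cycle through a boundary edge has been lengthened. It therefore maps to a 4-cycle of $G$ with no edge in $J$. The regular face bounded by that cycle lies in $S$. Thus every 4-cycle of $G_1$ bounds a closed disc in $S$.

Let $H$ be a core of $G_1$. By Lemma 4, its irregular faces have total length at most $L$. It suffices to extend $\varphi|_B$ to $H$. Then $\varphi|_B$ extends to $G_1$, and we use $\varphi$ on the rest of $G$.

*Step 3: coloring the core.* Let $E_j$ be the set of edges between layers $j$ and $j+1$. Choose $j\in\{1,\dots,L+1\}$ such that no edge of $E_j\cap E(H)$ is incident with an irregular face of $H$.

Suppose $H$ contains no edge of $E_j$. The graph $G_1-E_j$ is the disjoint union of a bipartite graph containing $z$ and a subgraph of $G_1-z$ containing $B$. So $\varphi|_B$ extends to $H$.

Otherwise, let $e\in E_j\cap E(H)$. The two faces of $H$ at $e$ are regular. Their boundary cycles differ, since otherwise their closures would form a sphere in $S$, which is impossible as $S$ is connected and has boundary. By (∗), these two cycles bound the two faces of the cone at $e$. In particular, the two edges of $E_j$ next to $e$ belong to $H$. Continuing around the cone shows that $H$ contains all of layer $j$.

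Delete from $H$ the apex and all vertices in layers beyond $j$. Cap the boundary of $S$. Layer $j$ now bounds a disc face $F_0$, and the other irregular faces have total length at most $L+16p$.

Apply Lemma 6 with $X=V(B)$. It gives a coloring that agrees with $\varphi$ on $B$ and is balanced on layer $j$, with spread at most
$$40(L+33p)+2\le2(t-j)+2.$$
By (K) and Lemma 5(b), this coloring extends over the cone $K(\ell,t-j)$ bounded by layer $j$. Thus $\varphi|_B$ extends to $H$. ∎

## 4. Three replacement rules

Fix $g\ge0$ and $k\ge1$, and put
$$T=t(g+k)+1,\qquad s=2T+4.$$

### 4.1 Complexes and patches

A *complex* is a surface of Euler genus at most $g$, obtained from finitely many quadrilaterals and pentagons by gluing some pairs of their sides, whose graph of vertices and edges is simple and triangle-free. We write $|P|$ for the number of faces of a complex $P$. Its dual graph has one vertex per face and one edge per gluing. The dual is connected and has maximum degree at most 5.

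A *patch* is a complex with nonempty boundary. Its *perimeter* $\ell(P)$ is its number of boundary edges.

A *subpatch* $Q$ of a complex $P$ is a patch formed from some faces of $P$ and some of the gluings between them. The natural map $Q\to P$ is injective on the interior of $Q$, and the images of the interior and the boundary are disjoint. Different boundary vertices or boundary edges of $Q$ may have the same image.

Consider any connected surface with boundary formed from faces and gluings of $P$. Its graph maps homomorphically to that of $P$, so it has no loops or triangles. Two parallel edges must have the same image in $P$, so they are two unglued sides forming a boundary circle of length 2. Hence

> **(S)** Such a surface is a subpatch if it keeps all gluings between its faces, or if it is a disc of perimeter at least 3.

Suppose a homeomorphism from a patch $Q'$ to a subpatch $Q$ restricts to an isomorphism of their boundary graphs. We can then *replace* $Q$ by $Q'$, by redrawing the interior of $Q$. This changes neither the surface of $P$ nor the vertices and edges outside the interior of $Q$. We call those vertices and edges *old*.

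To *stellate* a disc face of length $m$, add a new central vertex and join it to each of the $m$ corners by a new path of length two. This divides the face into $m$ pentagons. It keeps the graph simple and triangle-free. Every coloring extends to the new vertices, since the middle vertices of the paths have degree two.

A path in a patch is *inner* if its ends are on the boundary, while its edges and other vertices are not. Two patches are *equivalent* if a homeomorphism between them restricts to an isomorphism of their boundary graphs under which

1. the same boundary colorings extend to both patches; and
2. for $i=1,2,3$, the same pairs of boundary vertices are joined by inner paths of length $i$.

To count equivalence classes, orient the boundary cycles of a patch, coherently if the patch is orientable. Number the boundary vertices cycle by cycle along these orientations. Record the Euler genus, the orientability, the sequence of cycle lengths, and the data in 1 and 2.

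By the classification of surfaces, two patches are equivalent exactly when they admit numberings with the same record. So equivalence is decidable, and patches of perimeter at most $x$ fall into at most
$$\tau(x)=2(g+1)\,2^{x+3^x+3x^2}$$
classes.

### 4.2 The rules

Let $Q$ be a subpatch of perimeter $\ell$.

**Rule 1.** If $Q$ is a disc with more than $2\kappa\ell$ pentagons, replace it by a core of $Q$ with all irregular faces stellated.

**Rule 2.** If $Q$ is an $s$-taut quadrangulated disc and $|Q|>(T+1)\ell$, replace it by $K(\ell,T)$.

**Rule 3.** If $Q$ is equivalent to a patch with fewer faces, replace it by that patch.

In Rule 1 the core is connected, because a component missing the boundary is colorable by Fact A and could be deleted. So its faces are discs, and stellation is defined.

**Lemma 8.** *Let $P'$ result from a complex $P$ by applying a rule to a subpatch $Q$.*

*(a) $P'$ is a complex, and $|P'|<|P|$.*

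*(b) For every coloring of $P'$, some coloring of $P$ agrees with it on all old vertices.*

*(c) Suppose $P$ is closed and $X$ is a nonempty set of at most $k$ old vertices. For every coloring of $P$, some coloring of $P'$ agrees with it on $X$.*

*Proof.* Let $Q'$ be the new patch. For Rules 1 and 3, the same boundary colorings extend to $Q$ and $Q'$. This gives (b) and (c) for those rules.

*Rule 1, part (a).* Taking a subgraph and stellating faces keeps the graph simple and triangle-free. Let $Q$ have $q_4$ quadrilaterals and $q_5$ pentagons.

By parity, each regular face of the core contains an even number of pentagons of $Q$. So it contains a quadrilateral or at least two pentagons. By Lemma 4, stellation creates at most $\kappa\ell$ faces. Thus
$$|Q'|\le q_4+q_5/2+\kappa\ell<|Q|.$$

*Rule 3, part (a).* Suppose the new graph has a cycle $Z$ of length at most 3, counting loops and pairs of parallel edges as cycles. Since $Q'$ has no such cycle, $Z$ is a concatenation of old edges and images of inner paths of $Q'$.

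Replace each of these paths by an inner path of $Q$ with the same ends and length. This gives a closed walk of length $|Z|$ in $P$, which is impossible if $|Z|$ is 1 or 3. If $|Z|=2$, the walk uses two distinct edges, because distinct inner edges of $Q'$ have distinct pairs of ends in $Q'$. This contradicts the simplicity of $P$.

*Rule 2, part (a).* The cone has fewer than $(T+1)\ell$ faces. No new edge joins two old vertices, and each new vertex has at most one edge to an old vertex. So the graph remains simple.

The new vertices induce a bipartite graph. A new triangle would therefore consist of $(i,1)$, $(i+1,1)$ and a common old neighbor. But $(i,0)$ and $(i+1,0)$ map to adjacent, hence distinct, vertices of $P$.

*Rule 2, part (b).* By (K) and Lemma 5(a), a coloring of the cone is balanced on the boundary, with spread at most $2T+4=s$. Its boundary coloring extends to $Q$ by Lemma 5(b).

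*Rule 2, part (c).* Let $\varphi$ color $P$. By Lemma 5(a), it is balanced on the boundary of $Q$. If $\ell=4$, its spread there is at most 2, and the boundary coloring extends to the cone.

Suppose $\ell\ge6$. Keep $\varphi$ on the old vertices, and give $(i,j)$ the color $\varphi(i,0)+j$. This colors $P'-z$ and is balanced on every layer. Layer 1 bounds an embedded closed disc that is disjoint from $X$ and contains a cone of height $T-1=t(g+k)$. Apply Proposition 7. ∎

## 5. Irreducible patches are small

A patch is *irreducible* if no rule applies to any of its subpatches. Subpatches of an irreducible patch are irreducible. All constants in this section are computable from $g$, $k$ and the displayed parameters.

**Lemma 9.** *For every rational $\varepsilon>0$ there is a constant $C(\varepsilon)\ge1$ such that every irreducible patch $P$ has a subpatch $D$ that is a disc, contains all faces of $P$, and satisfies*
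$$\ell(D)\le\varepsilon|P|+C(\varepsilon)\ell(P).$$

*Proof.* Write $a=|P|$ and $\ell=\ell(P)$. Put $N=\lceil26/\varepsilon\rceil$ and $\lambda=2\tau(10N)$. For a face $F$, let $B_i(F)$ be the set of faces at dual distance at most $i$ from $F$. Call $F$ *deep* if no face of $B_\lambda(F)$ has an edge on the boundary of $P$.

*Every deep face $F$ satisfies $|B_\lambda(F)|\ge N\lambda$.* The sets $B_0(F),\dots,B_\lambda(F)$ increase strictly, since the dual is connected and some face lies outside them. By (S), each of them, with all its gluings, is a subpatch. For $1\le i\le\lambda$, the perimeter of $B_i(F)$ is at most $5|B_i(F)\setminus B_{i-1}(F)|$.

If $|B_\lambda(F)|<N\lambda$, then more than $\lambda/2=\tau(10N)$ of these subpatches have perimeter at most $10N$. Two of them are equivalent, and Rule 3 applies to the larger one. This is a contradiction.

*A small set of roots.* Choose a maximal family of deep faces whose sets $B_\lambda(F)$ are pairwise disjoint. It has at most $a/(N\lambda)$ members. Every face is within dual distance $2\lambda$ of a chosen face or of a face with a boundary edge.

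Pick one vertex of each chosen face, and let $R$ consist of the picked vertices that are interior to $P$. Any two vertices of a face are at distance at most 2. So every vertex is within distance $\rho=4\lambda+2$ of $R\cup V(\partial P)$.

*Cutting.* Let $U$ be a spanning breadth-first forest with root set $R\cup V(\partial P)$ and one root in each tree. Its depth is at most $\rho$, and it uses no boundary edge.

The dual remains connected after deleting the edges dual to $U$. Otherwise, a nonempty subforest of $U$ would be dual to an edge cut, and so would have even degree at every interior vertex. But a nontrivial tree in this subforest has two leaves, at most one of which is on the boundary.

Choose a spanning tree $U^*$ of the remaining dual. Let $Y$ be the set of interior edges that neither belong to $U$ nor are dual to edges of $U^*$. If $P$ has $v$ vertices, $e$ edges, Euler genus $\gamma$ and $c$ boundary cycles, Euler's formula gives
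$$|Y|=(e-\ell)-(v-|R|-\ell)-(a-1)=|R|+\gamma+c-1\le |R|+g+\ell.$$

Glue the faces along $U^*$ only, obtaining a disc. Let $U_Y$ be the union of the paths in $U$ from the ends of edges of $Y$ to their roots. Restore the gluings along the edges of $U$ outside $U_Y$, in order of decreasing depth.

When such an edge is processed, its end farther from the root is an interior vertex of $P$, and every other edge at that vertex is already glued. So the two sides being glued are consecutive on the current boundary, and the gluing folds them together. The result is again a disc, since the original boundary edges remain unglued.

The final disc $D$ has perimeter at least $\ell\ge4$, so it is a subpatch by (S). The only interior edges of $P$ left unglued are those in $Y\cup U_Y$. Hence
$$\ell(D)\le\ell+2(2\rho+1)|Y|\le\ell+26\lambda\Bigl(\frac a{N\lambda}+g+\ell\Bigr)\le\varepsilon a+\bigl(1+26\lambda(g+1)\bigr)\ell.$$
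Take $C(\varepsilon)=1+26\lambda(g+1)$. ∎

**Lemma 10.** *Every irreducible patch $D$ that is a quadrangulated disc satisfies $|D|\le M\ell(D)$, where $M=(T+1)2^{2s+1}$.*

*Proof.* Put $m=2s+1$. For positive integers $x$, define
$$u(x)=\begin{cases}2^x&\text{if }x\le m,\\ 2^m(x-m+1)&\text{if }x\ge m.\end{cases}$$
Then $u$ is increasing and $x\le u(x)\le2^mx$. Moreover,
$$u(x_1)+u(x_2)\le u(x)\qquad\text{if }x_1,x_2<x\text{ and }x_1+x_2\le x+2s.\tag{1}$$
To check (1), consider three cases.

- If $x\le m$, the left side is at most $2\cdot2^{x-1}=u(x)$.
- If $x>m$ and some $x_i\le m$, it is at most $2^m+u(x-1)=u(x)$.
- If both $x_i>m$, it is at most $2^m(x+2s-2m+2)=u(x)$.

We prove $|D|\le(T+1)u(\ell)$ by induction on $\ell=\ell(D)$. If $D$ is $s$-taut, this holds because Rule 2 does not apply.

Otherwise, let $C$ be the boundary. Among pairs $v,w\in V(C)$ with $d_D(v,w)<\min\{d_C(v,w),s\}$, choose one minimizing $d_D(v,w)$. A shortest $v$–$w$ path is not an edge of $C$. It has no internal vertex on $C$, by minimality and the triangle inequality for $d_C$.

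This path splits $D$ into two irreducible quadrangulated discs. It is shorter than both $v$–$w$ arcs of $C$, so both discs have perimeter less than $\ell$. Their perimeters sum to at most $\ell+2s$. Apply induction and (1). ∎

**Proposition 11.** *There is a computable integer $A=A(g,k)$ such that every irreducible patch $P$ satisfies $|P|\le A\,\ell(P)$.*

*Proof.* Let $P$ have $q$ pentagons and perimeter $\ell$. Take the components of the subgraph of the dual induced by the quadrilaterals. By (S), with all their gluings they form subpatches $Q_1,Q_2,\dots$. Their total perimeter is at most $\ell+5q$.

Apply Lemma 9 with $\varepsilon=1/(2M)$ to $Q_i$, and then apply Lemma 10 to the resulting disc. With $C_1=C(1/(2M))$, this gives
$$|Q_i|\le\tfrac12|Q_i|+MC_1\ell(Q_i).$$
Therefore
$$|P|\le q+2MC_1(\ell+5q)\le M'(\ell+q),\qquad\text{where }M'=11MC_1.\tag{2}$$

Now apply Lemma 9 to $P$ with $\varepsilon=1/(4\kappa M')$, and put $C_2=C(\varepsilon)$. The resulting disc contains all $q$ pentagons, and Rule 1 does not apply to it. Hence
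$$q\le\frac{|P|}{2M'}+2\kappa C_2\ell.$$
Substituting into (2) gives $|P|\le2M'(1+2\kappa C_2)\ell$. ∎

## 6. The algorithm

We need a partition algorithm whose running time does not depend on the genus or on the size of the parts.

**Lemma 12.** *For every $g$ and rational $\varepsilon\in(0,1)$ there are computable $r$ and $a_0$ with the following property. Let $\Gamma$ be a connected multigraph with $a\ge a_0$ vertices, maximum degree at most 5 and Euler genus at most $g$. In time $O(a)$, with an absolute constant, one can partition $V(\Gamma)$ into connected clusters of size at most $r$ so that at most $\varepsilon a$ edges join different clusters.*

*Proof.* Put $I=\lceil\log_{48/47}(3/\varepsilon)\rceil$. Define $r_0=1$ and $r_{i+1}=6r_i^2$, and set $r=r_I$ and $a_0=\lceil210(g+1)r/\varepsilon\rceil$.

Start with singleton clusters. While the number $w$ of edges between clusters exceeds $\varepsilon a$, perform the following phase.

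1. Form the simple quotient graph on the clusters, weighting each edge by the number of edges it represents.
2. Let each cluster select its heaviest incident edge, breaking ties by one fixed order of the edges. The selected edges form a forest.
3. Root the forest, and split its edges into two star forests according to the parity of the depth of the parent.
4. Merge the clusters in each star of the heavier star forest.

A cluster of size $x$ has at most $5x$ neighbors. So after $i$ phases all clusters have size at most $r_i$.

Consider one of the first $I$ phases. For the analysis, repeatedly delete vertices of degree at most 6 from the quotient graph. Suppose $v$ vertices and $e$ edges remain. The quotient is a minor of $\Gamma$, so Euler's formula gives $7v/2\le e\le3v+3g$. Hence $e\le21g$. Each edge has weight at most $5r$, so the remaining weight is at most $105gr\le w/2$.

Let $\mu(x)$ be the weight of the edge selected by cluster $x$. The deleted edges have total weight at most $6\sum_x\mu(x)$, so $\sum_x\mu(x)\ge w/12$. The selected forest thus has weight at least $w/24$, and the heavier star forest has weight at least $w/48$.

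Each phase therefore multiplies $w$ by at most $47/48$. Initially $w\le5a/2$, so there are at most $I$ phases.

Keep only the list of edges between clusters, and renumber the clusters consecutively in each phase. By connectivity there are at most $w+1$ clusters. With bucket sorting, a phase takes $O(w)$ time. These times sum geometrically to $O(a)$. Tracing the merges backwards recovers the partition within the same bound. ∎

### Proof of Theorem 1

*Preparation.* We may assume that $n\ge2$. We may also assume that $X\ne\emptyset$, since otherwise we can precolor one vertex arbitrarily. By Euler's formula, $G$ has $O(n+g)$ edges.

Connect the components of $G$ in a chain by new paths of length two. This preserves triangle-freeness, the bound on the Euler genus, and the set of colorings of $V(G)$. The embedding now has only disc faces. Stellate all of them.

We obtain a closed complex $P_0$ with $O(n+g)$ faces. It contains $G$, and every coloring of $G$ extends to it. For each $x\in X$, choose one incident face and call it an *anchor*.

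We store a complex as a list of polygons with pointers describing the gluings. We store a coloring by its values on the corners of the polygons.

*Tables.* Let $A$ be given by Proposition 11. Put $\varepsilon=1/(8A)$, and take $r$ and $a_0$ from Lemma 12.

Encode a patch with numbered faces by a word that lists each face's length and, for each side, whether and how it is glued. For a patch $Q$ with at most $r$ faces, the word has length $O(|Q|)$ over an alphabet of size $O(r)$. For each such word, compute and store

- an irreducible patch $Q^*$ obtained from $Q$ by repeatedly applying the rules, together with the correspondence between the boundary sides of $Q$ and $Q^*$;
- for each coloring of $Q^*$, a coloring of $Q$ with the same boundary colors.

These exist by Lemma 8(a,b) and can be found by finite search. By Lemma 8(a) and Proposition 11,
$$|Q^*|\le\min\{|Q|,\,A\,\ell(Q)\}.$$

Store the tables as tries with array-indexed children. A lookup then takes $O(|Q|)$ time, with an absolute constant. The time and space needed to build the tables are bounded by a computable function of $g+k$. If that bound exceeds $n$, we instead solve the instance by brute force. So logarithmic word size suffices for the tables.

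*A round.* Suppose the current complex $P_i$ has $a>\max\{a_0,4kr\}$ faces. Apply Lemma 12 to its dual. Leave every cluster containing an anchor unchanged. By (S), every other cluster, with all its gluings, is a subpatch $Q$. Replace each such $Q$ by $Q^*$, and call the result $P_{i+1}$.

The round takes $O(a)$ time. The replaced clusters have total perimeter at most $2\varepsilon a$. Hence
$$|P_{i+1}|\le kr+2A\varepsilon a\le a/2.$$

*Correctness of a round.* Each vertex of $X$ lies on an anchor, so it is not an interior vertex of any replaced cluster. Distinct clusters have disjoint interiors. Thus $P_{i+1}$ is obtained from $P_i$ by a sequence of rule applications, in each of which all vertices of $X$ are old.

By Lemma 8, $P_{i+1}$ is a closed complex on the same surface, and $\psi$ extends to $P_{i+1}$ if and only if it extends to $P_i$.

Given an extension of $\psi$ to $P_{i+1}$, one lookup per replaced cluster gives an extension to $P_i$. The colorings returned by these lookups are consistent, because they leave the boundary colors of every cluster unchanged. This takes $O(|P_i|)$ time.

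*Conclusion.* Perform rounds until at most $\max\{a_0,4kr\}$ faces remain. Solve the remaining instance by brute force. If it has a solution, lift the solution through the rounds and restrict it to $G$. Otherwise report that $\psi$ does not extend.

The rounds and liftings take time $O(\sum_i|P_i|)=O(n+g)$, with an absolute constant. The tables and the final search take time bounded by a computable function of $g+k$. ∎

### Proof of Corollary 2

Find an embedding in linear time by Mohar's algorithm [15]. List the triangles by the algorithm of Chiba and Nishizeki [4]. It takes linear time on graphs of bounded arboricity, and hence on graphs of bounded genus.

Delete one edge from each triangle. Try every assignment of colors to the ends of the deleted edges that is proper on those edges and consistent with the precoloring. This requires at most $3^{2q}$ applications of Theorem 1, each with at most $k+2q$ precolored vertices. ∎

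### Proof of Theorem 3

Prefix sums, list ranking, and rooting a forest and computing its depths all take $O(\log n)$ time and linear work deterministically [14]. Connected components of a graph of bounded genus can be found deterministically in $O(\log n\log^*n)$ time and linear work, even on an EREW PRAM [13].

These routines let us connect the components of $G$. Stellation is local: there is one pentagon for each side of each edge, and its gluings can be read from the embedding in constant time.

For fixed $g$ and $k$, the tables, the cluster sizes and the number of phases in Lemma 12 are bounded by constants. In a round on $a$ faces, each cluster therefore needs only constant time to

- compute the weights of its incident edges and select one;
- merge a star centered at it;
- perform its table lookup.

Rooting the selected forest, comparing the two star forests, and compacting the arrays use the routines above. So a round takes $O(\log a)$ time and $O(a)$ operations, and so does lifting a coloring through it.

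The number of faces at least halves in every round. The total is $O(\log^2 n)$ time and $O(n)$ operations. ∎
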